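\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ov}{\mathcal{O}_V}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\nc}{\mathbb{C}}
\newcommand{\nd}{\mathbb{D}}
\newcommand{\nl}{\mathbb{L}}
\newcommand{\np}{\mathbb{P}}
\newcommand{\nz}{\mathbb{Z}}
\newcommand{\rhotil}{\tilde{\rho}}
\newcommand{\Tv}{T^{\mathrm{vir}}}
\newcommand{\lb}{[[}
\newcommand{\rb}{]]}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[The D\"urr-Okonek relations]{An elementary proof of the D\"urr-Okonek relations for Hilbert schemes of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
D\"urr and Okonek \cite{do} showed that adding a fixed integral curve to the divisors on a surface relates the virtual fundamental classes of two Hilbert schemes. They obtained one relation from an excess intersection formula, and a second from the functoriality theorem of Kim, Kresch and Pantev.

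We prove both relations by one degree count, after a blow-up which turns the two Hilbert schemes into Cartier divisors. No compatibility between the two obstruction theories is needed beyond an identity in $K$-theory.
\end{abstract}
\maketitle

\section{Introduction}
On their way to the symplectic Thom conjecture, Ozsv\'ath and Szab\'o found relations between Seiberg-Witten invariants that are forced by an embedded surface of negative self-intersection \cite{os}. D\"urr and Okonek proved an algebraic counterpart, which holds already for virtual fundamental classes \cite{do}. Their argument draws on two comparison theorems:
\begin{itemize}
\item[i)] An excess intersection formula for virtual classes \cite[Prop.~1.16]{dko}.
\item[ii)] The functoriality theorem \cite[Thm.~1]{kkp}, for obstruction theories that are compatible in the derived category.
\end{itemize}
We show that a short calculation with Cartier divisors replaces both.

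Let $V$ be a smooth connected complex projective surface with canonical class $k$, and let $p\in V$ be a point. The effective divisors of class $m\in H^2(V,\nz)$ form a projective scheme $\Hilb^m_V$, with universal divisor $\nd$ and Abel-Jacobi map $\rho:\Hilb^m_V\to\Pic^m_V$. D\"urr, Kabanov and Okonek \cite{dko} defined its virtual fundamental class $\lb\Hilb^m_V\rb$, of dimension $d(m):=m(m-k)/2$. On each of these Hilbert schemes we write $u:=c_1(\co(\nd)|_{\Hilb^m_V\times\{p\}})$. For $c\in H^2(V,\nz)$, the form $a\wedge b\mapsto\langle a\cup b\cup c,[V]\rangle$ is a class
\[
\kappa_c\in\Lambda^2H^1(V,\nz)^\vee=H^2(\Pic^m_V,\nz).
\]
The main result of \cite{do} is the following pair of identities in integral homology.

\setcounter{thm}{3}
\begin{thm}[D\"urr-Okonek]
Let $C\subset V$ be an integral curve of class $c$, let $m\in H^2(V,\nz)$, and write $\iota$ for the embedding $D\mapsto D+C$.
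\begin{itemize}
\item[i)] If $m\cdot c<0$ and $r:=\frac{c^2+c\cdot k}{2}-m\cdot c$, then
\[
\lb\Hilb^m_V\rb=\left(\sum_i\rho^*\left(\frac{\kappa_c^i}{i!}\right)u^{r-i}\right)\cap\iota_*\lb\Hilb^{m-c}_V\rb .
\]
\item[ii)] If $(k-m)\cdot c<0$ and $r:=\frac{c^2+c\cdot k}{2}-(k-m)\cdot c$, then
\[
\iota_*\lb\Hilb^m_V\rb=\left(\sum_i\rhotil^*\left(\frac{(-\kappa_c)^i}{i!}\right)u^{r-i}\right)\cap\lb\Hilb^{m+c}_V\rb ,
\]
where $\rhotil$ is the Abel-Jacobi map of $\Hilb^{m+c}_V$.
\end{itemize}
\end{thm}
\setcounter{thm}{0}

We will see that the pull-back of $\kappa_c^i/i!$ vanishes for $i>r$, so no negative power of $u$ occurs. In \cite[Thm.~3\,i)]{do} the exponent is printed with $c^2+c\cdot m$ in place of $c^2+c\cdot k$. This is a misprint, since $r$ has to equal $d(m-c)-d(m)$.

The idea of the proof is as follows. In both cases the smaller Hilbert scheme is the zero scheme of a section of a vector bundle on the larger one. Embed them in a projective space, and blow up so that they become divisors. Their Segre classes then differ by a single term, carried by the difference of the two divisors. There the section vanishes nowhere after a twist, so the rank of the bundle drops by one, and the extra term contributes nothing for reasons of degree.

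Section 2 contains the proof. In Section 3 we recover the relations for Poincar\'e invariants, and in Section 4 we compare the argument with earlier ones.

\section{Comparing virtual fundamental classes on a blow-up}
Chow groups have integer coefficients, and $\{\alpha\}_d$ is the $d$-dimensional part of a class $\alpha$. We write $f_!$ for the class of $R^\bullet f_*$ in $K^0$, and we usually omit pull-backs of vector bundles from the notation.

\begin{lem}\label{lem:chern}
Let $C\subset V$ be a curve of class $c$, and let $l\in NS(V)$. Let $\nl$ be a Poincar\'e bundle on $\Pic^l_V\times V$ which is trivial on $\Pic^l_V\times\{p\}$, and let $\mu$ be the projection to $\Pic^l_V$. Then $G:=\mu_!(\nl|_{\Pic^l_V\times C})$ has total Chern class $\exp(-\kappa_c)$.
\end{lem}
\begin{proof}
We have $c_1(\nl)=l+\gamma$ with $\gamma=\sum_i w_i\otimes v_i$, where $(v_i)$ is a basis of $H^1(V,\nz)$ and $(w_i)$ is the dual basis. Thus $\gamma^2/2=-\sum_{i<j}(w_i\wedge w_j)\otimes(v_i\cup v_j)$. Since $ch(\co_C)\,td(V)=c+\chi(\co_C)[p]$, Grothendieck-Riemann-Roch gives
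\[
ch(G)=\mu_*\left(e^{l+\gamma}\,(c+\chi(\co_C)[p])\right)=l\cdot c+\chi(\co_C)-\kappa_c .
\]
So $\log c(G)=\sum_{j\geq1}(-1)^{j-1}(j-1)!\,ch_j(G)=-\kappa_c$. This determines the integral class $c(G)$, because the cohomology of a torus is torsion free.
\end{proof}

Next we recall how a virtual class is written in terms of Segre classes. Let $X$ be a closed subscheme of $\np:=\np^n$, with ideal sheaf $I_X\neq0$ and with a perfect obstruction theory \cite{bf} of virtual dimension $d_X$. As $X$ is projective, the obstruction theory can be represented by a map of complexes
\[
[E^{-1}\to E^0]\longrightarrow[I_X/I_X^2\to\Omega_\np|_X],
\]
with $E^i$ locally free, which is bijective on $h^0$ and surjective on $h^{-1}$ (see \cite{gp}). Equivalently, its mapping cone
\begin{equation}\label{eq:cone}
E^{-1}\longrightarrow E^0\oplus I_X/I_X^2\longrightarrow\Omega_\np|_X\longrightarrow0
\end{equation}
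is exact. With $E_i:=(E^{-i})^\vee$, put
\[
\Tv_X:=E_0-E_1,\qquad N_X:=T_\np|_X-\Tv_X,\qquad e_X:=\rk N_X=n-d_X .
\]
By definition, $\lb X\rb$ is the intersection of the cone $(C_{X/\np}\times_XE_0)/T_\np\subset E_1$ with the zero section. Computing this intersection by \cite[Ex.~4.1.6, 4.1.8]{Fu} gives Siebert's formula \cite[Thm.~4.6]{si}:
\[
\lb X\rb=\{c(N_X)\cap s(X,\np)\}_{d_X}.
\]

Let $\eta:Y\to\np$ be a proper birational morphism of varieties such that the scheme $\Delta_X:=\eta^{-1}(X)$ is a Cartier divisor, and put $x:=c_1(\co(\Delta_X))$. Segre classes are birationally invariant \cite[Prop.~4.2]{Fu}, so
\begin{equation}\label{eq:vir}
\lb X\rb=\eta_*\left\{\frac{c(N_X)}{1+x}\cap[\Delta_X]\right\}_{d_X}.
\end{equation}
We say that a series in Chern classes \emph{has degree at most $a$ on a scheme $S$} if its components of degree greater than $a$ act as zero on $A_*(S)$.

\begin{lem}\label{lem:degree}
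The series $c(N_X)/(1+x)$ has degree at most $e_X-1$ on $\Delta_X$.
\end{lem}
\begin{proof}
Suppose first that the map onto $\Omega_\np|_X$ in \eqref{eq:cone} splits. On $\Delta_X$ we then have surjections
\[
E^{-1}\oplus\Omega_\np\longrightarrow E^0\oplus\eta^*(I_X/I_X^2)\longrightarrow E^0\oplus\co_{\Delta_X}(-\Delta_X).
\]
The kernel of the composition is a vector bundle of rank $e_X-1$. Its dual has class $N_X-\co(\Delta_X)$, which proves the claim.

In general we use Jouanolou's device \cite{j}. Let $J\subset\np\times\np^\vee$ be the complement of the incidence divisor, whose class $h$ is ample. Then $X\times_\np J$ is affine, so a splitting exists there, and the argument above applies on $\Delta_X\times_\np J$. This suffices, because pull-back to $\Delta_X\times_\np J$ is injective on $A_*(\Delta_X)$. Indeed $A_*(\Delta_X\times\np^\vee)=\bigoplus_{i=0}^nh^iA_*(\Delta_X)$, and removing the incidence divisor, a hyperplane subbundle, kills exactly the summands with $i\geq1$ \cite[Thm.~3.3, Prop.~1.8]{Fu}.
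\end{proof}

\begin{prop}\label{prop:compare}
Let $F_0$ and $F_1$ be vector bundles of ranks $r_0$ and $r_1$ on a projective scheme $X$, and let $\iota:Z\to X$ be the zero scheme of a section of $F_0$. Suppose that $X$ and $Z$ carry perfect obstruction theories with
\[
\Tv_X|_Z-\Tv_Z=(F_0-F_1)|_Z\quad\text{in }K^0(Z).
\]
Then $c_{r_0}(F_0)\cap\lb X\rb=c_{r_1}(F_1)\cap\iota_*\lb Z\rb$ in $A_*(X)$.
\end{prop}
\begin{proof}
Embed $X$ in $\np$ as above. Blow up $X$, and then the preimage of $Z$, to obtain $\eta:Y\to\np$. The preimages $\Delta_Z\subset\Delta_X$ are Cartier divisors, with classes $z$ and $x$, and $R:=\Delta_X-\Delta_Z$ is effective. In $A_*(\Delta_X)$ we have
\[
(1+z)\cap[\Delta_X]=(1+x)\cap[\Delta_Z]+[R],
\]
because the intersection of divisors is commutative \cite[Thm.~2.4]{Fu}. Multiply by $c(F_0)c(N_X)/((1+x)(1+z))$. Since $F_0+N_X=F_1+N_Z$ on $Z$, we get
\begin{multline}\label{eq:three}
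c(F_0)\,\frac{c(N_X)}{1+x}\cap[\Delta_X]\\
=c(F_1)\,\frac{c(N_Z)}{1+z}\cap[\Delta_Z]+\frac{c(F_0)}{1+z}\,\frac{c(N_X)}{1+x}\cap[R].
\end{multline}
Take the part of dimension $d_X-r_0=d_Z-r_1$, and push it forward to $X$. The three divisors have dimension $n-1$, so we are taking Chern classes of total degree
\[
r_0+(e_X-1)=r_1+(e_Z-1).
\]
By Lemma \ref{lem:degree}, each of the first two terms reaches this degree only through the top components of both its factors. By \eqref{eq:vir}, these terms give $c_{r_0}(F_0)\cap\lb X\rb$ and $c_{r_1}(F_1)\cap\iota_*\lb Z\rb$.

The section which defines $Z$ is a surjection $F_0^\vee\to I_Z/I_X$. It induces a surjection
\[
F_0^\vee|_R\longrightarrow\co(-\Delta_Z)/\co(-\Delta_X)=\co_R(-\Delta_Z).
\]
Hence on $R$ the series $c(F_0)/(1+z)$ is the total Chern class of a vector bundle of rank $r_0-1$. By Lemma \ref{lem:degree} again, the last term of \eqref{eq:three} stops in degree $(r_0-1)+(e_X-1)$, and contributes nothing.
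\end{proof}

From \cite{dko} we need only the definition of $\lb\Hilb^m_V\rb$. It is the virtual class of a perfect obstruction theory with $\Tv=\pi_!\co_\nd(\nd)$, where $\pi$ is the projection $\Hilb^m_V\times V\to\Hilb^m_V$.

\begin{thm}[D\"urr-Okonek]\label{thm:vfc}
Let $C\subset V$ be an integral curve of class $c$, let $m\in H^2(V,\nz)$, and write $\iota$ for the embedding $D\mapsto D+C$.
\begin{itemize}
\item[i)] If $m\cdot c<0$ and $r:=\frac{c^2+c\cdot k}{2}-m\cdot c$, then
\[
\lb\Hilb^m_V\rb=\left(\sum_i\rho^*\left(\frac{\kappa_c^i}{i!}\right)u^{r-i}\right)\cap\iota_*\lb\Hilb^{m-c}_V\rb .
\]
\item[ii)] If $(k-m)\cdot c<0$ and $r:=\frac{c^2+c\cdot k}{2}-(k-m)\cdot c$, then
\[
\iota_*\lb\Hilb^m_V\rb=\left(\sum_i\rhotil^*\left(\frac{(-\kappa_c)^i}{i!}\right)u^{r-i}\right)\cap\lb\Hilb^{m+c}_V\rb .
\]
\end{itemize}
\end{thm}
\begin{proof}
Put $l:=m$ in case i) and $l:=m+c$ in case ii). Let $X:=\Hilb^l_V$, which we may assume nonempty, and $Z:=\Hilb^{l-c}_V$. We write $\nd$ and $\nd'$ for their universal divisors, and $\rho$ for the Abel-Jacobi map of $X$ in both cases.

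The line bundle $\cf:=\co(\nd)|_{X\times C}$ has degree $l\cdot c$ on the fibres over $X$. This is negative in case i), and exceeds $\deg\omega_C=c^2+c\cdot k$ in case ii). Since $C$ is integral, $H^0$ vanishes on every fibre in case i), and $H^1$ in case ii). Therefore the sheaves $F_i:=R^i\pi_*\cf$ are vector bundles whose formation commutes with base change. By Riemann-Roch, $(\rk F_0,\rk F_1)$ is $(0,r)$ in case i) and $(r,0)$ in case ii).

The equation of $\nd$ restricts to a section of $F_0$. Its pull-back along a morphism $S\to X$ vanishes if and only if the equation of $\nd_S$ is divisible by that of $S\times C$. The quotient is then nonzero on each fibre $V$, so it defines a flat family of divisors of class $l-c$. Thus $\iota$ identifies $Z$ with the zero scheme of this section. On $Z\times V$ we have the exact sequence of $Z$-flat sheaves
\[
0\longrightarrow\co_{\nd'}(\nd')\longrightarrow\co_\nd(\nd)|_{Z\times V}\longrightarrow\cf|_{Z\times C}\longrightarrow0,
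\]
which gives $\Tv_X|_Z-\Tv_Z=(F_0-F_1)|_Z$. By Prop.~\ref{prop:compare} we have, in the two cases,
\begin{equation}\label{eq:chow}
\text{i)}\ \ \lb X\rb=c_r(F_1)\cap\iota_*\lb Z\rb,\qquad
\text{ii)}\ \ \iota_*\lb Z\rb=c_r(F_0)\cap\lb X\rb .
\end{equation}

Take $\nl$ and $G$ as in Lemma \ref{lem:chern}. The universal property of $\nl$ gives a line bundle $U$ on $X$ with $\co(\nd)\cong(\rho\times id_V)^*\nl\otimes\pi^*U$, and restriction to $X\times\{p\}$ shows that $c_1(U)=u$. Hence $F_0-F_1=\rho^*G\otimes U$. Let $F:=F_1$ in case i) and $F:=F_0$ in case ii). By Lemma \ref{lem:chern}, the rank $r$ bundle $F\otimes U^\vee$ has total Chern class $\rho^*\exp(\kappa_c)$ in case i), and $\rho^*\exp(-\kappa_c)$ in case ii). In particular $\rho^*(\kappa_c^i/i!)=0$ for $i>r$. Substituting
\[
c_r(F)=\sum_{i=0}^rc_i(F\otimes U^\vee)\,u^{r-i}
\]
into \eqref{eq:chow} proves both formulas.
\end{proof}

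\begin{rem}
Cohomology entered only through Lemma \ref{lem:chern}. Both relations therefore hold in the integral Chow group, if $(\pm\kappa_c)^i/i!$ is read as its algebraic lift $c_i(\mp G)$.
\end{rem}

\section{Consequences for Poincar\'e invariants}
Identify $H_*(\Pic^m_V,\nz)$ with $\Lambda^*H^1(V,\nz)$. The Poincar\'e invariants $P^\pm_V(m)$ of \cite{dko} have the following components of degree $2j$, for $0\leq j\leq d(m)$:
\begin{align*}
P^+_V(m)_j&=\rho_*\left(u^{d(m)-j}\cap\lb\Hilb^m_V\rb\right),\\
P^-_V(m)_j&=(-1)^{\chi(\ov)+j}\,P^+_V(k-m)_j .
\end{align*}
All other components are zero, and $P^\pm_V(m)=0$ for $m\notin NS(V)$. Let $\tau_{\leq a}$ discard the components of degree greater than $a$. We recover \cite[Thm.~6]{do} in the same way as it is obtained there.

\begin{thm}[D\"urr-Okonek]
Let $C\subset V$ be an integral curve of class $c$, and let $m\in H^2(V,\nz)$.
\begin{itemize}
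\item[i)] For $m\cdot c<0$ we have
\[
P^\pm_V(m)=\tau_{\leq m(m-k)}\left(\exp(\kappa_c)\cap P^\pm_V(m-c)\right).
\]
\item[ii)] For $(k-m)\cdot c<0$ we have
\[
P^\pm_V(m)=\tau_{\leq m(m-k)}\left(\exp(-\kappa_c)\cap P^\pm_V(m+c)\right).
\]
\end{itemize}
\end{thm}
\begin{proof}
Put $\epsilon:=1$ in case i) and $\epsilon:=-1$ in case ii), so that $d(m-\epsilon c)=d(m)+r$. The map $\iota$ pulls $u$ back to $u$, and covers a translation of Picard varieties. For $0\leq j\leq d(m)$, cap the relation of Thm.~\ref{thm:vfc} with $u^{d(m)-j}$ and push forward:
\[
P^+_V(m)_j=\sum_i\frac{(\epsilon\kappa_c)^i}{i!}\cap P^+_V(m-\epsilon c)_{j+i}.
\]
This is the claim for $P^+_V$. The same formula holds with $(k-m,-\epsilon)$ in place of $(m,\epsilon)$, and multiplying it by $(-1)^{\chi(\ov)+j}$ gives the claim for $P^-_V$.
\end{proof}

\section{Connection with earlier proofs}
The description of $Z$ as a zero scheme, the exact sequence on $Z\times V$, and the use of Grothendieck-Riemann-Roch are taken from \cite{do}. Lemma \ref{lem:chern} is a case of \cite[Cor.~2]{do}. Restricting to $C$ first avoids computing the full Chern character of $\mu_!\nl$.

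The main difference is the proof of \eqref{eq:chow}. For part i), the excess intersection formula asks that the virtual cone lie in a suitable subbundle. For part ii), the theorem of \cite{kkp} asks for a morphism of distinguished triangles from the obstruction theories to the cotangent complexes, and its proof rests on a rational equivalence between cone stacks. Prop.~\ref{prop:compare} has neither hypothesis and covers both parts. The rational equivalence is replaced by the commutativity of two Cartier divisors on a variety. The only facts about virtual classes that we quote are \eqref{eq:cone} and Siebert's formula, and both concern one scheme at a time.

The closest later results are comparison theorems for degeneracy loci. Gholampour and Thomas \cite{gt} treat two-term complexes, and also use Jouanolou's device. The complex $R^\bullet\mu_*\nl$ has three terms in general. Dominguez and Gholampour \cite{dg} treat such complexes by modifying them on a blow-up of the base. They define a sequence of new cycles, prove comparison formulas for these, and identify one of them with the virtual class of the Hilbert scheme. The proof above needs no auxiliary cycles.

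Siebert's formula has been used before to compare virtual classes: by Kool \cite[Lemma 2.2]{k} for a regular section, and by Pandharipande and Thomas \cite[App.~C]{pt} in combination with blow-ups. The identity behind \eqref{eq:three} is the case of two divisors in Fulton's residual formula for Segre classes \cite[Prop.~9.2]{Fu}. What we add is the degree count which disposes of the residual term for an arbitrary section.

\end{document}
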